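\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\kl}{\boldsymbol{l}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Gamma factors and periods by double counting]
{Gamma factors of distinguished cuspidal representations of
$\GL_n(\mathbb{F}_q)$ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kk$ be a finite field of odd characteristic $p$. Kurinczuk, Matringe and
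S\'echerre proved that, for a cuspidal irreducible representation of
$\GL_n(\kk)$ with coefficients of characteristic other than $p$, the
Godement--Jacquet gamma factor is the sign of any Galois, linear or twisted
linear period that the representation carries. We obtain their theorem by
computing one finite sum in two ways. The argument needs neither the Fourier
transform nor multiplicity one: the fact that the normalizer acts on periods by
a character comes out of the same computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Over a local field, an invariant linear form on a representation often
determines its root number. The first example is the theorem of Fr\"ohlich and
Queyrut \cite{FQ}. For general linear groups, see \cite{Hak,Ok} in the case of
Galois periods and \cite{ALMSY} in the case of linear and twisted linear periods.

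\subsection{Gamma factors over finite fields}
Let $\kk$ be a finite field of characteristic $p$. For $\GL_n(\kk)$, the role of
the root number is played by the matrix Gauss sum $\gamma(\pi,\psi)$ of Kondo
\cite{Kondo}, whose definition we recall in \eqref{eq gamma}. By work of Springer
\cite{Springer} and Macdonald \cite{Macdonald}, it is the constant in a finite
version of the functional equation of Godement and Jacquet \cite{GJ}. For other
coefficients, and for regularized forms of this equation, see \cite{KMS,Zel}.

\subsection{Gamma factors of distinguished representations}
A representation $\pi$ is \emph{distinguished} by a subgroup $H$ if it has a
non-zero $H$-invariant linear form, or \emph{period}. Periods and Gauss sums over
finite fields were compared by Jo \cite{Jo}, and a relation between the sign of a
finite linear period and $\gamma(\pi,\psi)$ was announced in \cite{ALMSY}. The
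precise result is due to Kurinczuk, Matringe and S\'echerre \cite{KMS}, who apply
it in \cite{KMSII} to modular representations of $p$-adic groups.

\subsection{The main result}
We give a short and self-contained proof of their theorem. In both parts
$|\Mat_n(\kk)|$ is a perfect square, and gamma factors are normalized by the
image in $R$ of its positive square root.

\begin{theo}[{\cite[Theorem 1.1]{KMS}}]\label{main}
Suppose that $p$ is odd and $n\geq2$. Let $R$ be an algebraically closed field of
characteristic other than $p$, and $\pi$ a cuspidal irreducible
$R$-representation of $G=\GL_n(\kk)$.
\begin{enumerate}
\item \textup{(Galois periods)} Let $\kk/\kk_0$ be a quadratic extension, and let
$\delta\in\kk^\times$ have trace zero over $\kk_0$. If $\GL_n(\kk_0)$
distinguishes $\pi$, then for every non-trivial character
$\psi_0:\kk_0\to R^\times$ we have
\[\gamma(\pi,\psi_0\circ\tr_{\kk/\kk_0})=\omega_\pi(\delta),\]
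where $\omega_\pi$ is the central character of $\pi$.
\item \textup{(Linear and twisted linear periods)} Let $n=2m$. Take either
$H=\GL_m(\kk)\times\GL_m(\kk)$ and $w=\mathrm{antidiag}(1_m,1_m)$, or
$H=\GL_m(\kl)$ with $\kl/\kk$ quadratic and $w=\diag(1_m,-1_m)$, the embeddings
being those of Section \ref{sec linear}. If $H$ distinguishes $\pi$, then
$N_G(H)$ acts on $\Hom_{R[H]}(\pi,R)$ through a character $\chi_\pi$, and for
every non-trivial character $\psi:\kk\to R^\times$ we have
\[\gamma(\pi,\psi)=\chi_\pi(w).\]
\end{enumerate}
\end{theo}

In each case $H$ is the unit group of a subring $\Hh$ of $\Mat_n(\kk)$. Given a
period $\La$, we put the weight $x\cdot\La$ on the translate $x\Hh$, for each
$xH\in G/H$, and sum $\psi\circ\tr$ over these weighted translates. Counting
matrix by matrix gives the Gauss sum applied to $\La$. Counting translate by
translate leaves a single term. This is Proposition \ref{prop count}, and the
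theorem follows from it by linear algebra in Section \ref{sec pairs}. Section
\ref{sec general}, which is not needed for Theorem \ref{main}, treats the more
general setting of \cite[Section 3]{KMS}.

\subsection{Earlier approaches, and what we owe to them}
The proof in \cite{KMS} adapts a method of Deligne \cite{Del}, Hakim \cite{Hak}
and Ok \cite{Ok}. It unfolds a Godement--Jacquet sum along $H$, enlarges $H$ to
$\Hh$ by an analysis of the singular $H$-orbits and their stabilizers, applies
Poisson summation, removes the singular orbits on the dual side, and compares the
outcome with the functional equation. It also assumes that periods are unique up
to scalars, which is how $\chi_\pi$ is defined there. This uniqueness is quoted
from \cite{Sec} for Galois and linear periods. For twisted linear periods it is
established in \cite[Appendix A]{KMS}, by adapting the double coset computations
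of \cite{Guo,BM}.

Two ideas of \cite{KMS} remain essential here: the orthogonal of $\Hh$ for the
trace pairing is a translate of $\Hh$, and singular matrices are fixed by
unipotent radicals. The character sum that we use is the Poisson formula for a
point mass. Our contribution is to record the period in a single equivariant
function on $\Mat_n(\kk)$ with values in the dual of $\pi$. Its equivariance
replaces the orbit analysis, cuspidality is used only once, and the result is an
identity between linear forms, so that all three multiplicity one theorems become
unnecessary. We do not reprove those theorems. The commutative model for the
computation is Stickelberger's evaluation of the Gauss sum of a character of
$\kk^\times/\kk_0^\times$ by summing along $\kk_0$-lines; see
\cite[Theorem 5.16]{LN} and \cite[Section 7.3]{KMS}.

\section{Gamma factors and cuspidality}\label{sec gamma}

Let $n\geq2$, and put $\Gg=\Mat_n(\kk)$ and $G=\GL_n(\kk)$. Let $R$ be a field of
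characteristic other than $p$, let $\psi:\kk\to R^\times$ be a non-trivial
character, and put $\Psi=\psi\circ\tr$. For an $R$-representation $(\pi,V)$ of
$G$, we let $G$ act on $V^\vee=\Hom_R(V,R)$ by
$g\cdot\La=\La\circ\pi(g)^{-1}$. Thus $\Hom_{R[H]}(\pi,R)=(V^\vee)^H$ for any
subgroup $H$.

\subsection{The gamma factor}
Suppose that $\pi$ is absolutely irreducible; for algebraically closed $R$ this
just means irreducible. Since $\Psi$ is invariant under conjugation,
$\sum_{g\in G}\Psi(g)g$ is central in $R[G]$, and acts on $V^\vee$ as a scalar by
Schur's lemma. Once a square root of $|\Gg|$ is fixed in $R$, the \emph{gamma
factor} is defined, as in \cite[Section 2.2]{KMS}, by
\begin{equation}\label{eq gamma}
\gamma(\pi,\psi)\,\La=|\Gg|^{-1/2}\sum_{g\in G}\Psi(g)\,g\cdot\La
\qquad(\La\in V^\vee).
\end{equation}

\subsection{Cuspidality}
A representation $\pi$ is \emph{cuspidal} if its coinvariants $V_U$ vanish for
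the unipotent radical $U$ of every proper parabolic subgroup. Equivalently, no
such $U$ fixes a non-zero element of $V^\vee$.

\begin{lemm}\label{lem cusp}
Let $\pi$ be cuspidal, and let $F:\Gg\to V^\vee$ be a map such that
$F(ga)=g\cdot F(a)$ for all $g\in G$ and $a\in\Gg$. Then $F$ vanishes outside $G$.
\end{lemm}

\begin{proof}
The image of a singular matrix $a$ lies in a hyperplane of $\kk^n$. As $n\geq2$,
the stabilizer of this hyperplane is a proper parabolic subgroup. Its unipotent
radical $U$ fixes the hyperplane pointwise, so $ua=a$ for all $u\in U$. Hence $U$
fixes $F(a)$, and $F(a)=0$.
\end{proof}

\section{The sign of periods via double counting}\label{sec count}

Let $\Hh$ be a subring of $\Gg$ containing $1$. Then $H=\Hh\cap G$ is a
submonoid of a finite group, hence a subgroup. Set
\[\Hh^\perp=\{x\in\Gg\ :\ \Psi(xb)=1\text{ for all }b\in\Hh\}.\]
For $x\in\Gg$, the map $b\mapsto\Psi(xb)$ is an additive character of $\Hh$, so
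\begin{equation}\label{eq orth}
\sum_{b\in\Hh}\Psi(xb)=
\begin{cases}|\Hh|&\text{if }x\in\Hh^\perp,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{prop count}
Suppose that $\Hh^\perp=w\Hh$ for some $w\in G$. If $\pi$ is cuspidal, then every
$\La\in(V^\vee)^H$ satisfies
\[\sum_{g\in G}\Psi(g)\,g\cdot\La=|\Hh|\;w\cdot\La.\]
\end{prop}

\begin{proof}
For $x\in G$, the set $x\Hh$ and the linear form $x\cdot\La$ depend only on the
coset $xH$. We may therefore define
\begin{equation}\label{eq F}
F(a)=\sum_{\substack{xH\in G/H\\ a\in x\Hh}}x\cdot\La\qquad(a\in\Gg).
\end{equation}
Replacing $x$ by $gx$ shows that $F(ga)=g\cdot F(a)$. Since $1\in x\Hh$ holds
only for $x\in H$, we have $F(1)=\La$. Thus $F(g)=g\cdot\La$ for $g\in G$, while
$F$ is zero outside $G$ by Lemma \ref{lem cusp}. Exchanging the order of
summation, we get
\[
\sum_{g\in G}\Psi(g)\,g\cdot\La
=\sum_{a\in\Gg}\Psi(a)F(a)
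=\sum_{xH\in G/H}\Big(\sum_{b\in\Hh}\Psi(xb)\Big)\,x\cdot\La.
\]
By \eqref{eq orth}, the inner sum is zero unless $x\in w\Hh$, that is, unless
$xH=wH$. For that coset it equals $|\Hh|$.
\end{proof}

In the three cases below we have $|\Hh|^2=|\Gg|$, and the chosen square root of
$|\Gg|$ is $|\Hh|$. For $\pi$ cuspidal and absolutely irreducible, Proposition
\ref{prop count} and \eqref{eq gamma} then give
\begin{equation}\label{eq key}
w\cdot\La=\gamma(\pi,\psi)\,\La\qquad\text{for all }\La\in\Hom_{R[H]}(\pi,R).
\end{equation}

\section{Gamma factors of distinguished cuspidal representations}\label{sec pairs}

We now prove Theorem \ref{main}. The proof applies to absolutely irreducible
cuspidal representations over any field $R$ as in Section \ref{sec gamma}.

\subsection{The Galois model}\label{sec Galois}
Take $\Hh=\Mat_n(\kk_0)$ and $\psi=\psi_0\circ\tr_{\kk/\kk_0}$. The additive
group $\Hh$ is generated by the matrices $tE_{ji}$, with $t\in\kk_0$ and $E_{ji}$
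a matrix unit, and
\[\Psi(x\,tE_{ji})=\psi_0\big(t\tr_{\kk/\kk_0}(x_{ij})\big).\]
So $x\in\Hh^\perp$ exactly when all entries of $x$ have trace zero, which means
that they lie in $\delta\kk_0$. Hence $\Hh^\perp=\delta\Hh$. Applying
\eqref{eq key} to a non-zero period, with $w=\delta1_n$, gives
$\gamma(\pi,\psi)=\omega_\pi(\delta)^{-1}$. Finally
$\delta^2=-\mathrm{N}_{\kk/\kk_0}(\delta)$ lies in $\kk_0^\times$, so the scalar
matrix $\delta^21_n$ lies in $H$ and fixes the period. Therefore
$\omega_\pi(\delta)^2=1$, and Theorem \ref{main}(1) follows.\qed

\subsection{The linear and twisted linear models}\label{sec linear}
Let $n=2m$. We write matrices in $m\times m$ blocks, and denote a general element
of $\Gg$ by
$x=\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$. Note that,
for $y\in\Mat_m(\kk)$, the character $b\mapsto\psi(\tr(yb))$ of $\Mat_m(\kk)$ is
trivial only when $y=0$.

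In the linear case, take
\[
\Hh=\left\{b=\begin{pmatrix}b_1&0\\0&b_2\end{pmatrix}\right\},\qquad
w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Here $\tr(xb)=\tr(x_1b_1)+\tr(x_4b_2)$. So $\Hh^\perp$ is defined by
$x_1=x_4=0$, and equals $w\Hh$.

In the twisted linear case, write $\kl=\kk[\sqrt\alpha]$ with
$\alpha\in\kk^\times$ a non-square, and take
\[
\Hh=\left\{b=\begin{pmatrix}b_1&b_2\\\alpha b_2&b_1\end{pmatrix}\right\}
\simeq\Mat_m(\kl),\qquad
w=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
z=\begin{pmatrix}0&1\\\alpha&0\end{pmatrix}.
\]
Here $\tr(xb)=\tr((x_1+x_4)b_1)+\tr((\alpha x_2+x_3)b_2)$. So $\Hh^\perp$ is
defined by $x_4=-x_1$ and $x_3=-\alpha x_2$, and again equals $w\Hh$.

In both cases $w^2=1$, so \eqref{eq key} says that
$\La\circ\pi(w)=\gamma(\pi,\psi)\La$ for every period $\La$. It remains to recall
the standard fact that $N_G(H)=H\cup wH$ (compare \cite[Section 2.2]{ALMSY}).

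The group $H$ is the centralizer of $z$ in $G$, and its centre is
$\kk[z]^\times$. Moreover $z^2$ is a non-zero scalar, $z$ is not scalar, and
$wzw^{-1}=-z$. In particular $w$ normalizes $H$. Conversely, an element
$g\in N_G(H)$ preserves the centre of $H$, so $gzg^{-1}=s+tz$ with $s,t\in\kk$
and $t\neq0$. Squaring gives $z^2=s^2+t^2z^2+2stz$. As $p$ is odd, this forces
$s=0$ and $t=\pm1$. Hence $g$ or $w^{-1}g$ commutes with $z$, and lies in $H$.

Thus $N_G(H)$ acts on the non-zero space $\Hom_{R[H]}(\pi,R)$ by scalars, that
is, through a character $\chi_\pi$, and $\chi_\pi(w)=\gamma(\pi,\psi)$. This
proves Theorem \ref{main}(2).\qed

\section{General coefficients and the functional equation}\label{sec general}

Theorem \ref{main} is deduced in \cite{KMS} from an axiomatic statement,
\cite[Proposition 3.4]{KMS}, about Godement--Jacquet sums of periods. For
completeness, we show that the function \eqref{eq F} handles this situation too,
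again without multiplicity one.

In this section $\Gg$ is a finite separable $\kk$-algebra, $G=\Gg^\times$, and
$R$ is a commutative $\mathbb{Z}[\mu_p,1/p]$-algebra. The character $\psi$ comes
from a non-trivial character $\kk\to\mu_p$, and $\Psi=\psi\circ\tr_{\Gg/\kk}$. By
a \emph{radical} we mean the unipotent radical of a proper parabolic subgroup of
$G$.

\begin{prop}\label{prop general}
Let $(\pi,V)$ be an $R$-representation of $G$ such that no radical fixes a
non-zero element of $V^\vee$. Let $H$ be a subgroup of $G$, and $\Hh\supseteq H$
a subspace of $\Gg$ with $H\Hh H=\Hh$ and $\Hh^\perp=w\Hh$ for some $w\in G$.
Suppose that, for every $b\in\Hh\smallsetminus H$, each of the groups
$\{g\in G:gb=b\}$ and $\{g\in G:bg=b\}$ contains a radical. Then, for all
$\La\in(V^\vee)^H$ and $c\in\Gg$,
\begin{equation}\label{eq general}
|\Hh|^{-1}\sum_{g\in G}\Psi(cg)\,g\cdot\La=
\begin{cases}c^{-1}w\cdot\La&\text{if }c\in G,\\0&\text{otherwise.}\end{cases}
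\end{equation}
\end{prop}

\begin{proof}
Elements of $\Hh\smallsetminus H$ have non-trivial stabilizers, so $\Hh\cap G=H$.
Define $F$ by \eqref{eq F}; as before it is equivariant and $F(1)=\La$. If
$a\notin G$, then either the sum $F(a)$ is empty, or $a=xb$ with $x\in G$ and
$b\in\Hh\smallsetminus H$. In the latter case a radical fixes $F(b)$, so
$F(a)=x\cdot F(b)=0$. Relation \eqref{eq orth} holds in $\mathbb{Z}[\mu_p]$,
hence in $R$. The left side of \eqref{eq general} is therefore
\[
|\Hh|^{-1}\sum_{a\in\Gg}\Psi(ca)F(a)
=\sum_{\substack{xH\in G/H\\ cx\in w\Hh}}x\cdot\La.
\]
If $c\in G$, the only coset in the last sum is $c^{-1}wH$. If $c\notin G$ and the
sum is not empty, then $c=wbx^{-1}$ with $x\in G$ and $b\in\Hh\smallsetminus H$.
The sum is then fixed by $\{g:cg=c\}=x\{g:bg=b\}x^{-1}$, which contains a
radical, so it is zero.
\end{proof}

\begin{rema}
For $\Phi:\Gg\to R$, put
$\widehat\Phi(a)=|\Hh|^{-1}\sum_{c\in\Gg}\Phi(c)\Psi(ca)$. Multiplying
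\eqref{eq general} by $\Phi(c)$, summing over $c$ and evaluating at $v\in V$ gives
\[
\sum_{g\in G}\widehat\Phi(g)\,\La(\pi(g)^{-1}v)
=\sum_{g\in G}\Phi(g)\,(w\cdot\La)(\pi(g)v).
\]
When $\La\circ\pi(w)=\chi_\pi(w)\La$, this is the functional equation of
\cite[Proposition 3.4]{KMS}, with constant $\chi_\pi(w)^{-1}$. The constant is
written $\chi_\pi(w)$ there. The two agree whenever $w^2\in H$, which holds for
every pair considered in that paper.
\end{rema}

\begin{thebibliography}{99}

\bibitem{ALMSY}
U.~K. Anandavardhanan, H.~Lu, N.~Matringe, V.~S\'echerre and C.~Yang,
\emph{The sign of linear periods}, with an appendix by M.~Suzuki and H.~Tamori,
arXiv:2402.12106.

\bibitem{BM}
P.~Broussous and N.~Matringe,
\emph{Multiplicity one for pairs of Prasad--Takloo-Bighash type},
Int. Math. Res. Not. IMRN (2021).

\bibitem{Del}
P.~Deligne,
\emph{Les constantes locales de l'\'equation fonctionnelle de la fonction $L$
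d'Artin d'une repr\'esentation orthogonale},
Invent. Math. \textbf{35} (1976), 299--316.

\bibitem{FQ}
A.~Fr\"ohlich and J.~Queyrut,
\emph{On the functional equation of the Artin $L$-function for characters of real
representations},
Invent. Math. \textbf{14} (1971), 173--183.

\bibitem{GJ}
R.~Godement and H.~Jacquet,
\emph{Zeta functions of simple algebras},
Lecture Notes in Math. \textbf{260}, Springer, 1972.

\bibitem{Guo}
J.~Guo,
\emph{Uniqueness of generalized Waldspurger model for $\GL(2n)$},
Pacific J. Math. \textbf{180} (1997), 273--289.

\bibitem{Hak}
J.~Hakim,
\emph{Distinguished $p$-adic representations},
Duke Math. J. \textbf{62} (1991), 1--22.

\bibitem{Jo}
Y.~Jo,
\emph{Finite period vectors and Gauss sums},
arXiv:2307.02085.

\bibitem{Kondo}
T.~Kondo,
\emph{On Gaussian sums attached to the general linear groups over finite fields},
J. Math. Soc. Japan \textbf{15} (1963), 244--255.

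\bibitem{KMS}
R.~Kurinczuk, N.~Matringe and V.~S\'echerre,
\emph{Godement--Jacquet gamma factors of distinguished representations of
$\GL_n(\mathbb{F}_q)$},
arXiv:2604.01731.

\bibitem{KMSII}
R.~Kurinczuk, N.~Matringe and V.~S\'echerre,
\emph{Cuspidal $\ell$-modular representations of $\GL_n(F)$ distinguished by a
Galois involution, II},
arXiv:2604.01931.

\bibitem{LN}
R.~Lidl and H.~Niederreiter,
\emph{Finite fields}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{Macdonald}
I.~G. Macdonald,
\emph{Zeta functions attached to finite general linear groups},
Math. Ann. \textbf{249} (1980), 1--15.

\bibitem{Ok}
Y.~Ok,
\emph{Distinction and gamma factors at $1/2$: supercuspidal case},
Ph.D. thesis, Columbia University, 1997.

\bibitem{Sec}
V.~S\'echerre,
\emph{Supercuspidal representations of $\GL_n(F)$ distinguished by a Galois
involution},
Algebra Number Theory \textbf{13} (2019), 1677--1733.

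\bibitem{Springer}
T.~A. Springer,
\emph{The zeta function of a cuspidal representation of a finite group
$\GL_n(k)$},
in Lie groups and their representations (Budapest, 1971), Halsted, 1975.

\bibitem{Zel}
E.~Zelingher,
\emph{On the Godement--Jacquet functional equation for finite matrix monoids},
arXiv:2608.08250.

\end{thebibliography}

\end{document}
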